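\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{paralist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\St}{St}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Es}{E^{\mathrm{s}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Pq}{\mathcal{P}(Q,W)}

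\begin{document}

\title{On the connectedness of the graph of strongly reduced components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ricke proved that the graph of strongly reduced components is connected for two Jacobian algebras of the Markov quiver. We decide connectedness for every non-degenerate potential on every connected quiver with at least three vertices: the graph is connected if and only if the quiver is mutation-finite. The Jacobian algebra may be wild or infinite dimensional. We also show that the graph of a tame algebra with at least three simple modules has one or three connected components, and that both cases occur. Along the way we prove that an algebra with a dense $\mathbf{g}$-vector fan is $E$-tame.
\end{abstract}

\subjclass[2020]{Primary 16G20; Secondary 13F60, 16G60}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
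Strongly reduced components of module varieties, also called generically $\tau$-reduced or $\tau$-regular, index the generic Caldero-Chapoton functions. Cerulli Irelli, Labardini-Fragoso and Schr\"oer \cite{CLS} encode their direct sums in a graph $\Gamma(A)$, defined for any basic algebra $A$ over $\C$, possibly of infinite dimension. Its vertices are the indecomposable strongly reduced components. Two of them are joined when the generic $E$-invariant vanishes in both directions. For the Jacobian algebra of a non-degenerate potential, the cluster variables appear among the $E$-rigid vertices.

Ricke \cite{Ri} computed this graph for two potentials on the quiver of the once-punctured torus, one with an infinite dimensional and one with a finite-dimensional Jacobian algebra. Her main theorem says that both graphs are connected, and that the first is a full subgraph of the second. In the second graph the $E$-rigid vertices form two components, which are linked only through non-rigid vertices.

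For surfaces with non-empty boundary, the strongly reduced components have since been identified with laminations \cite{GLS2,GLW}, so that connectedness becomes a question about curves. The $E$-rigid part is now understood for all mutation-finite quivers with a finite-dimensional Jacobian algebra, by work of Plamondon and Yurikusa \cite{Y1,PY,Y2}. Our main result treats the whole graph, for all quivers and all non-degenerate potentials.

\begin{theorem}\label{main}
Let $Q$ be a connected quiver with $n\geq 3$ vertices and without loops or $2$-cycles. Let $W$ be a non-degenerate potential and $\Lambda=\Pq$.
\begin{compactenum}[(i)]
\item If $Q$ is mutation-finite, then $\Gamma(\Lambda)$ is connected.
\item If $Q$ is mutation-infinite, then $\Gamma(\Lambda)$ has infinitely many isolated vertices.
\end{compactenum}
\end{theorem}

The Kronecker quiver shows that $n\geq3$ is needed. The rest of Ricke's theorem extends as follows. We say that $Q$ is of \textit{half-space type} if it comes from a closed surface with one puncture or is mutation equivalent to $X_7$. We will see that these are the only quivers in (i) for which $\Lambda$ can be infinite dimensional.

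\begin{theorem}\label{half}
Let $Q$ be of half-space type. Let $\Lambda$ and $\Lambda'$ be Jacobian algebras of non-degenerate potentials on $Q$, with $\dim\Lambda=\infty$ and $\dim\Lambda'<\infty$. Then $\Gamma(\Lambda)$ is the full subgraph of $\Gamma(\Lambda')$ on the vertices whose $\mathbf{g}$-vectors lie in a certain closed half-space. Its $E$-rigid part is one of the two components of the $E$-rigid part of $\Gamma(\Lambda')$.
\end{theorem}

One might expect $\Gamma(A)$ to be connected for every tame algebra with $n\geq3$ simple modules. This is false, but it can fail in only one way.

\begin{theorem}\label{tame}
Let $A$ be a finite-dimensional tame algebra with $n\geq3$ simple modules. Then one of the following holds, and both occur for every $n\geq 3$.
\begin{compactenum}[(i)]
\item The graph $\Gamma(A)$ is connected.
\item The graph $\Gamma(A)$ has exactly three components. There is a hyperplane $H\subset\R^n$ such that they consist of the vertices with $\mathbf{g}$-vector in $H$, on one side of $H$, and on the other side. No vertex in $H$ is $E$-rigid.
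\end{compactenum}
\end{theorem}

Some algebras in Theorem \ref{main}(i) are wild \cite{GLS1}, so we cannot rely on a classification of modules. We use two weaker notions of tameness. An algebra is \textit{$E$-tame} if the generic $E$-invariant $E(\theta,\theta)$ vanishes for every $\mathbf{g}$-vector $\theta$, and \textit{$\mathbf{g}$-tame} if its $\mathbf{g}$-vector fan is dense. Asai and Iyama \cite{AI} conjectured that these are equivalent. We prove one implication.

\begin{theorem}\label{dich}
If a finite-dimensional algebra is not $E$-tame, then there is a $\theta\in\Z^n$ with $E(k\theta,k\theta)\geq k^2$ for all $k\geq1$. In particular, every $\mathbf{g}$-tame algebra is $E$-tame.
\end{theorem}

This settles a conjecture of Haerizadeh and Yurikusa on Jacobian algebras (Corollary \ref{HY}). Theorems \ref{main}(i) and \ref{tame} both come from a criterion for $E$-tame algebras, Theorem \ref{crit}. It has one additional hypothesis, which we verify in both settings. We do not know whether that hypothesis can be dropped for arbitrary $E$-tame algebras. For the types $X_6$ and $X_7$ we use results of \cite{Y2} and \cite{La2} whose proofs are computer-assisted.

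Section 2 collects the background, and Section 3 contains the proof of Theorem \ref{dich}. In Section 4 we show that the neighbours of a non-rigid vertex are governed by one stable module. Section 5 gives the criterion and Theorem \ref{tame}. Mutation-finite and mutation-infinite quivers are treated in Sections 6 and 7.

\section{Background}
We work with projective presentations, whereas \cite{CLS,DWZ2,Ri} use injective ones. This replaces $A$ by its opposite, which does not affect our theorems. We write $\hom=\dim\Hom$, $|\theta|=\sum_i|\theta_i|$ and $\one=(1,\ldots,1)$.

\subsection{General presentations}
Let $A$ be finite-dimensional and basic, with indecomposable projectives $P_1,\ldots,P_n$. We identify $[P_i]$ with $\e_i\in\Z^n$ and put $\theta(N)=\sum_i\theta_i\dim N_i$. A \textit{presentation} of class $\theta=[P^+]-[P^-]$ is a map $f\colon P^-\to P^+$ between projective modules. If $P^+$ and $P^-$ have no common summand, the space of these maps is denoted by $\Hom(\theta)$.

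Put $C_f=\Coker f$ and $K_f=\Ker\nu f$, where $\nu$ is the Nakayama functor. Then $K_f$ is the sum of $\tau C_f$ and an injective module, and
\begin{equation}\label{AR}
\theta(N)=\hom(C_f,N)-\hom(N,K_f).
\end{equation}
We have $E(f,g):=\dim\Hom_{K^b(\operatorname{proj}A)}(f,g[1])=\hom(C_g,K_f)$. Let $E(\theta,\xi)$ be its generic value on $\Hom(\theta)\times\Hom(\xi)$, and set
\[\Es(\theta,\xi)=E(\theta,\xi)+E(\xi,\theta).\]
We call $\theta$ and $\xi$ \textit{compatible} if $\Es(\theta,\xi)=0$. We call $\theta$ \textit{rigid} if $E(f,f)=0$ for some $f\in\Hom(\theta)$. Thus $A$ is $\mathbf{g}$-tame if the rays through rigid vectors are dense in $\R^n$. The generic dimension vector of $C_f$ is denoted by $d(\theta)$, so that $d_i(\theta)=E(-\e_i,\theta)=\Es(-\e_i,\theta)$.

We use the following facts freely, see \cite{DF,Pl,AIR,AI}.
\begin{compactenum}[(a)]
\item A general map between any two projectives is the sum of an isomorphism and a general element of some $\Hom(\theta)$. Hence $E(\theta,\xi)\leq E(f,g)$ for all presentations of classes $\theta,\xi$. Also $E$ is subadditive in each variable, and $E(\theta,\xi)\leq c|\theta||\xi|$ for a constant $c$. It does not increase on passing to a factor algebra.
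\item A general element of $\Hom(\theta_1+\cdots+\theta_m)$ is a direct sum of general elements of the $\Hom(\theta_i)$ if and only if $\Es(\theta_i,\theta_j)=0$ for $i\neq j$. We then write $\theta_1\oplus\cdots\oplus\theta_m$, and $E$ is additive on such sums. Each vector is uniquely such a sum of indecomposable vectors, which we call its \textit{summands}.
\item Compatible vectors never have coordinates of opposite signs.
\item Every set of pairwise compatible indecomposable rigid vectors extends to such a set which is a basis of $\Z^n$.
\end{compactenum}

\subsection{Strongly reduced components and truncation}
By Plamondon's theorem \cite{Pl}, general cokernels identify $\Z^n$ with the set of decorated strongly reduced components. Here $P_i\to0$ corresponds to a negative simple representation. Thus the vertices of $\Gamma(A)$ are the indecomposable vectors, the edges are given by compatibility, and $E$-rigid means rigid.

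Now let $A$ be a Jacobian algebra, possibly of infinite dimension, and let $A_p$ be its quotient by the paths of length $p$. Let $G(A)$ be the set of $\theta\in\Z^n$ for which $d(\theta)$, computed over $A_p$, is bounded in $p$. By \cite[Sections 3 and 5]{CLS}, the set $G(A)$ parametrizes the strongly reduced components of $A$, and their decompositions and $E$-invariants are those over $A_p$ for large $p$. The set $G(A)$ is closed under sums and summands. It contains the class $g(M)$ of the minimal presentation of every finite-dimensional decorated representation $M$. If it contains a vector with all coordinates positive, then $\dim A<\infty$.

\subsection{$E$-tame algebras and stability}
Let $A$ be finite-dimensional and $E$-tame. Then $k\theta=\theta\oplus\cdots\oplus\theta$, so we may speak of the summands of a rational vector. By (a), $E$ extends to a continuous function on $\R^n\times\R^n$ which is positively homogeneous and convex in each variable.

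Fix a module $N$ and a general $f\in\Hom(\theta)$. By \cite[Theorem 1.5]{AI}, see also \cite{Fei}, we have $\Hom(C_f,N)=0$ if $\theta\leq0$ on all submodules of $N$. Dually, $\Hom(N,K_f)=0$ if $\theta\geq0$ on all factor modules. For arbitrary $N$, apply this to $N/L$ and $L$, where the submodule $L$ maximizes $\theta(L)$. With \eqref{AR} we obtain
\[\hom(C_f,N)=\max_{L\subseteq N}\theta(L),\qquad \hom(N,K_f)=\max_{L\subseteq N}-\theta(N/L).\]
The sets of dimension vectors of submodules of $C_g$ and $K_g$ are constant for $g$ in a dense open subset of $\Hom(\eta)$. For such $g$ and all $\xi$ it follows that
\begin{equation}\label{trop}
E(\eta,\xi)=\max_{L\subseteq K_g}\xi(L),\qquad E(\xi,\eta)=\max_{L\subseteq C_g}-\xi(C_g/L).
\end{equation}
In particular, the \textit{star}
\[\St(\eta)=\{\xi\in\R^n\mid \Es(\eta,\xi)=0\}\]
is a rational polyhedral cone containing $\eta$.

A module $S$ is \textit{$\theta$-semistable} if $\theta(S)=0$ and $\theta(L)\leq0$ for all submodules $L$. If $S\neq 0$ and the inequality is strict for $0\neq L\neq S$, it is \textit{$\theta$-stable}. The semistable modules form an abelian category whose simple objects are the stable ones. Let $\Theta(S)$ be the cone of all $\theta$ for which $S$ is semistable.

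\section{Algebras with a dense $\mathbf{g}$-vector fan are $E$-tame}
We use the classical reduction algorithm for matrix problems \cite{Dr,CB,Se}, but follow only its generic branch.

A \textit{bimodule problem} $(R,V,\partial)$ consists of a finite-dimensional basic algebra $R$ with a complete set of primitive orthogonal idempotents $\epsilon_1,\ldots,\epsilon_m$, a finite-dimensional bimodule $V$, and a derivation $\partial\colon R\to V$ with all $\partial\epsilon_i=0$. For $x,y\in\N^m$ put
\[R_{x,y}=\bigoplus_{i,j}\epsilon_jR\epsilon_i\otimes\Hom(\C^{x_i},\C^{y_j}),\]
and define $V_{x,y}$ likewise. A \textit{representation} of dimension $x$ is an element $v\in V_{x,x}$. For a second one $v'\in V_{y,y}$ consider
\[D_{v,v'}\colon R_{x,y}\to V_{x,y},\qquad \varphi\mapsto\partial\varphi+v'\varphi-\varphi v.\]
Its kernel is $\Hom(v,v')$, and $E(v,v')$ is the dimension of its cokernel. The generic value $E(x,y)$ is subadditive in each variable, and it does not increase when $V$ is replaced by a factor bimodule.

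The isomorphism classes are the orbits of the unit group of $R_{x,x}$, and the tangent space to the orbit of $v$ is the image of $D_{v,v}$. So the orbit is open if $E(v,v)=0$. For the same reason, if $E(x^s,x^{t})=0$ for all $s\neq t$, then a general representation of dimension $\sum_s x^s$ is a direct sum of general representations of dimensions $x^s$.

\begin{prop}\label{bimod}
If $E(x,x)\neq0$ for some $x$, then there is a $y$ such that $E(ky,ky)\geq k^2$ for all $k\geq1$.
\end{prop}
\begin{proof}
We use lexicographic induction on $(|x|,\dim V)$. We may delete the vertices with $x_i=0$, and we may assume that $E(x',x')=0$ whenever $|x'|<|x|$. Choose a composition series $V\supset V_1\supset V_2\supset\cdots$ of the bimodule $V$. Its factors are one-dimensional. We write $\Hom_t$ and $E_t$ for the problem $(R,V/V_t,\partial)$. Let $a\in\epsilon_jV\epsilon_i$ span $V/V_1$.

Case 1: $\partial R\not\subseteq V_1$ or $i\neq j$. We choose representations $v_1,\ldots,v_m$, of dimensions $z_1,\ldots,z_m$, as follows. If $\partial R\not\subseteq V_1$, take the zero representations of dimensions $\e_1,\ldots,\e_m$. Otherwise replace one of these by the representation $a$ of dimension $\e_i+\e_j$: the one at $i$ if $x_i\leq x_j$, and the one at $j$ if not.

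In both situations $E_1(v_s,v_t)=0$ for all $s,t$. In the first this holds since $\partial$ maps onto $V/V_1$. In the second, $E_1$ computes $\Ext^1$ for the quiver $i\to j$. Modulo $V_1$ the $v_s$ are pairwise non-isomorphic and have local endomorphism rings. Moreover $x=\sum_s x'_sz_s$ with $x'\in\N^m$. For $v=\bigoplus v_s$ and $z=\sum z_s$ we therefore get a new bimodule problem
\[R'=\Hom_1(v,v),\qquad V'=(V_1)_{z,z},\qquad \partial'=D_{v,v}|_{R'}.\]

Let $y=\sum_s y'_sz_s$ and $w=\bigoplus v_s^{y'_s}$. Since $E_1(w,w)=0$, a general representation of dimension $y$ is isomorphic to $w+u$ with $u\in(V_1)_{y,y}=V'_{y',y'}$. The same vanishing and the snake lemma give $E(w+u,w+u')=E'(u,u')$. Hence $E(y,y)=E'(y',y')$ for all $y'\in\N^m$. In the first situation $|x'|=|x|$ and $\dim V'<\dim V$, and in the second $|x'|<|x|$. We conclude by induction.

Case 2: $\partial R\subseteq V_1$ and $i=j$. Since $E(x-\e_i,x-\e_i)=0$, subadditivity gives a vertex $l$, possibly equal to $i$, with $E(\e_i,\e_l)+E(\e_l,\e_i)\neq0$. All generic values of $E_1$ vanish, because two general matrices have no common eigenvalue. Let $t\geq1$ be maximal such that $E_t(\e_r,\e_s)=0$ for all $r,s\in\{i,l\}$. Fix $r,s\in\{i,l\}$ with $E_{t+1}(\e_r,\e_s)\neq0$. If $l\neq i$, then $|x|\geq2$ and so $E(\e_l,\e_l)=0$. Hence $i\in\{r,s\}$.

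Put $U=V_t/V_{t+1}$. For general one-dimensional representations $v,v'$ of $V/V_{t+1}$ at $r$ and $s$, the number $E_{t+1}(v,v')$ is the dimension of the cokernel of
\[D_{v,v'}\colon\Hom_t(v,v')\to\epsilon_sU\epsilon_r.\]
So $U=\epsilon_sU\epsilon_r$ and this map is zero. For the other pairs of vertices in $\{i,l\}$ the corresponding map has target zero.

Let $y=\e_i$ if $r=s$, and $y=2\e_i+\e_l$ otherwise. Modulo $V_t$, a general representation of dimension $ky$ is a sum of general one-dimensional ones. A general pair of representations of $V/V_{t+1}$ is therefore isomorphic to $(v+u,v'+u')$, where $v,v'$ are general diagonal representations and $u,u'\in U_{ky,ky}$. By the last paragraph, $E_{t+1}(v+u,v'+u')$ is the dimension of the cokernel of
\[\Hom_t(v,v')\to U_{ky,ky},\qquad\varphi\mapsto u'\varphi-\varphi u.\]
The radical of $R$ annihilates $U$. So this map depends only on the scalar matrices $\varphi_i$ and $\varphi_l$ obtained from $\varphi$ modulo the radical. Reducing modulo $V_1$, we see that $\varphi_i$ intertwines two matrices without common eigenvalue. Hence $\varphi_i=0$. If $r=s$, the map is zero and its target has dimension $k^2$. Otherwise it has rank at most $k^2$ and its target has dimension $2k^2$. Thus $E(ky,ky)\geq E_{t+1}(ky,ky)\geq k^2$.
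\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Presentations are the representations of the problem with $V=\End_A(A)$, $R=V\times V$ and $\partial=0$, where the two factors of $R$ act on different sides. The two definitions of $E$ agree, so the first claim follows from Proposition \ref{bimod} and (a).

Let $A$ be $\mathbf{g}$-tame, $\theta\in\Z^n$ and $\varepsilon>0$. There are $k\geq1$ and a rigid $\rho$ with $|k\theta-\rho|\leq\varepsilon k$. Then
\[E(k\theta,k\theta)\leq E(\rho,k\theta-\rho)+E(k\theta-\rho,k\theta)\leq c\,\varepsilon(2|\theta|+\varepsilon)k^2.\]
For small $\varepsilon$ this is less than $k^2$. Hence $A$ is $E$-tame.
\end{proof}

The next statement was conjectured in \cite{HY}. It includes the $E$-tameness of the finite-dimensional Jacobian algebras of types $T_2$, $X_6$ and $X_7$.

\begin{corollary}\label{HY}
A finite-dimensional Jacobian algebra of a non-degenerate potential is $E$-tame if and only if it is $\mathbf{g}$-tame.
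\end{corollary}
\begin{proof}
We may assume that the quiver is connected. If the algebra is $E$-tame, then by \cite{HY} the quiver is mutation-finite and is not a wild Kronecker quiver. By \cite[Theorem 1.2]{Y2} this is equivalent to $\mathbf{g}$-tameness. The converse is Theorem \ref{dich}.
\end{proof}

\section{The neighbours of a vertex}
In this section $A$ is finite-dimensional and $E$-tame. If $A$ is tame, the general module of a non-rigid vertex is a brick fixed by $\tau$ \cite{CB,PY}. The following theorem replaces this fact. Stable factor modules of general cokernels, and the incidence variety below for one fixed module, also appear in work of Mousavand and Paquette \cite{MP}.

\begin{theorem}\label{star}
Let $\eta$ be a non-rigid vertex and let $g\in\Hom(\eta)$ be general. Then $C_g$ has an $\eta$-stable factor module $S_\eta$ which embeds into $K_g$ and satisfies $\St(\eta)=\Theta(S_\eta)$.
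\end{theorem}

We begin with some observations. Let $F=\bigoplus f_s$ be general in $\Hom(\theta)$, with all $f_s$ indecomposable. By \eqref{trop}, $\theta\geq0$ on factor modules of $C_F$ and $\theta\leq0$ on submodules of $K_F$. If $S$ is $\theta$-stable, it follows that non-zero maps $C_F\to S$ are surjective and non-zero maps $S\to K_F$ are injective. Non-zero maps to pairwise non-isomorphic stable modules give a surjection onto their direct sum, because the image is semistable. So $C_F$ has only finitely many stable factor modules up to isomorphism.

For fixed $S$, a general $F'\in\Hom(\theta)$ has $\Hom(C_{F'},S)=0=\Hom(S,K_{F'})$. By \eqref{AR}, all summands of $\theta$ therefore lie in $\Theta(S)$. If both $C_{f_s}$ and $C_{f_t}$ map onto $S$, then \eqref{AR} gives a non-zero composition $C_{f_s}\to S\to K_{f_t}$, which forces $s=t$. So every stable factor module of $C_F$ \textit{belongs} to exactly one $f_s$, and it embeds into $K_{f_s}$.

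\begin{proof}[Proof of Theorem \ref{star}]
Step 1: The family $\cZ$. As $\eta$ is not rigid, there is a non-zero map $C_g\to K_g$. Its image is $\eta$-semistable, so $C_g$ has an $\eta$-stable factor module. Divide the varieties of $\eta$-stable modules of dimension vector at most $d(\eta)$ into finitely many irreducible locally closed subsets, closed under isomorphism, on which the set of dimension vectors of submodules is constant. For one of these subsets, say $\cZ$, the general $C_g$ has a factor module in $\cZ$.

The cone $\Theta=\Theta(S)$ is the same for all $S\in\cZ$, and so is the subset $\Theta^\circ$ on which $S$ is stable. By \eqref{trop} we have $\St(\eta)\subseteq\Theta$. It remains to show that every $\theta\in\Theta\cap\Z^n$ is compatible with $\eta$.

For projectives with $[P^+]-[P^-]\in\Theta^\circ$, let $\cI_k$ be the variety of tuples $(F,S_1,\ldots,S_k,\varphi)$, where $F\in\Hom(P^-,P^+)$, the $S_j\in\cZ$ are pairwise non-isomorphic, and $\varphi\colon P^+\to\bigoplus S_j$ is a surjection with $\varphi F=0$. The tuples $(S_1,\ldots,S_k,\varphi)$ form an open subset of a vector bundle over $\cZ^k$. As $P^-$ is projective, $\cI_k$ is a vector bundle over this subset. So $\cI_k$, if non-empty, is irreducible. Since $\hom(P^+,S_j)=\hom(P^-,S_j)$, we get
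\begin{equation}\label{dimI}
\dim\cI_k=\hom(P^-,P^+)+k\dim\cZ.
\end{equation}
Let $\pi_k\colon\cI_k\to\Hom(P^-,P^+)$ be the projection. For $\Hom(\eta)$ the map $\pi_1$ is dominant, so its general fibre has dimension $\dim\cZ$.

Step 2: For $\theta\in\Theta\cap\Z^n$, the general cokernel of class $\theta+k\eta$ has $k$ non-isomorphic factor modules in $\cZ$. To see this, choose general $g_1,\ldots,g_k\in\Hom(\eta)$ and surjections $C_{g_j}\to S_j\in\cZ$. Then $\Hom(C_{g_l},S_j)=0$ for $l\neq j$. Choose $F_0\in\Hom(\theta)$ with $\Hom(C_{F_0},S_j)=0$ for all $j$. This gives a point of $\cI_k$ over $F=F_0\oplus g_1\oplus\cdots\oplus g_k$. The vanishing conditions are open in the $S_j$. So near this point $\pi_k^{-1}(F)$ agrees with $\prod_j\pi_1^{-1}(g_j)$, which has dimension $k\dim\cZ$. By \eqref{dimI}, $\pi_k$ is dominant.

Step 3: Let $\theta\in\Theta^\circ\cap\Z^n$ and let $F\in\Hom(\theta)$ be general. Call a pair of non-isomorphic factor modules of $C_F$ in $\cZ$ \textit{good} if they belong to two different summands of $F$ which have the same class. We claim that every such pair is good.

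We may assume that $C_F$ has a factor module in $\cZ$, and we may replace $\theta$ by $2\theta=\theta\oplus\theta$. Then the general $F$ has at least one good pair. The fibre $\pi_2^{-1}(F)$ is a finite disjoint union of irreducible closed sets, one for each ordered pair of isomorphism classes. For general $F$ they all have dimension $2\dim\cZ$, by \eqref{dimI}. The good points thus form a constructible subset of $\cI_2$ of full dimension. Since $\cI_2$ is irreducible, its complement has smaller dimension and contains no component of a general fibre. This proves the claim.

Step 4: Let $\theta\in\Theta\cap\Z^n$. By Steps 2 and 3, $\theta+k\eta$ has a summand $\eta_k\in\Theta$ of multiplicity at least $k$ whose general cokernel has a factor module in $\cZ$. By (c) we have $k|\eta_k|\leq|\theta+k\eta|$. So $\eta_k$ equals a fixed $\eta'$ for infinitely many $k$. The closed cone $\St(\eta')$ contains the corresponding $\theta+k\eta$, and hence it contains $\eta$. Step 3, applied to $\eta\oplus\eta'\in\Theta^\circ$, gives $\eta'=\eta$. Thus $\theta+k\eta=\theta\oplus k\eta$ for some $k\geq1$, as required.
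\end{proof}

For a non-rigid vertex put $H_\eta=\{\xi\in\R^n\mid\xi(S_\eta)=0\}$. For a rigid vertex put $H_\eta=\R^n$.

\begin{corollary}\label{local}
Let $\eta$ be a summand of $\theta$.
\begin{compactenum}[(i)]
\item The star $\St(\eta)$ lies in $H_\eta$ and contains a neighbourhood of $\theta$ in $H_\eta$.
\item For all $\xi\in\R^n$ near $\theta$, one of $E(\eta,\xi)$ and $E(\xi,\eta)$ vanishes.
\item Let $\eta$ be non-rigid. Then $|\xi(S_\eta)|\leq\Es(\eta,\xi)$ for all $\xi$. If $\xi\in H_\eta$ and one of $E(\eta,\xi)$ and $E(\xi,\eta)$ vanishes, then $\xi\in\St(\eta)$.
\end{compactenum}
\end{corollary}
\begin{proof}
(i) As $\theta-\eta\in\St(\eta)$, we may assume that $\theta=\eta$. In the non-rigid case use that $S_\eta$ is $\eta$-stable. In the rigid case $\Hom(C_g,K_g)=0$. So by \eqref{AR}, $\eta$ is positive on non-zero factor modules of $C_g$ and negative on non-zero submodules of $K_g$. Now use \eqref{trop}.

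(ii) By (i) we can write $\xi=\xi_0+t\one$ with $\xi_0\in\St(\eta)$ and $t\in\R$. The claim follows from subadditivity and $E(\one,\eta)=0=E(\eta,-\one)$.

(iii) The module $S_\eta$ is a submodule of $K_g$ and a factor module of $C_g$, so \eqref{trop} gives the inequality. In the second claim, \eqref{trop} shows that $S_\eta$ is $\xi$-semistable.
\end{proof}

\section{Connectedness of the graph}
We continue to assume that $A$ is finite-dimensional and $E$-tame. The summands of a non-zero rational vector $\theta$ lie in one component of $\Gamma(A)$, which we call the \textit{colour} of $\theta$. Compatible non-zero vectors have the same colour. For a hyperplane $H$, we call $\theta\neq0$ \textit{$H$-flat} if $H_\eta=H$ for all its summands $\eta$. A component is \textit{$H$-flat} if all its vertices are.

\subsection{Two lemmas}
The first lemma plays the role of surgery in the connectivity proofs for arc complexes, compare \cite{Ha}.

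\begin{lemma}\label{descent}
Let $\eta$ be a summand of $\theta$, and let $\xi\in H_\eta\cap\Z^n$ be incompatible with $\eta$. Then $\Es(\theta,\theta+\xi)<\Es(\theta,\xi)$.
\end{lemma}
\begin{proof}
For large $m$ we have $m\theta+\xi\in\St(\eta)$. From $m(\theta+\xi)=(m\theta+\xi)+(m-1)\xi$ we get $\Es(\eta,\theta+\xi)\leq\frac{m-1}{m}\Es(\eta,\xi)$. Every summand $\eta'$ of $\theta$ satisfies $\Es(\eta',\theta+\xi)\leq\Es(\eta',\xi)$. Now add up.
\end{proof}

\begin{lemma}\label{closure}
Let $\theta,\xi\in H\cap\Z^n$, and suppose that $\theta_k=\theta+k\xi$ is $H$-flat for all $k\geq0$. Then $\theta_k$ is compatible with $\xi$ for all large $k$.
\end{lemma}
\begin{proof}
Otherwise there is a summand $\eta$ of $\xi$ such that, for infinitely many $k$, some summand $\eta_k$ of $\theta_k$ is incompatible with $\eta$.

Suppose that $\eta\in H$. Since $\theta_k/k\to\xi$, Corollary \ref{local}(ii) shows that one of $E(\eta,\eta_k)$ and $E(\eta_k,\eta)$ vanishes for large $k$. As $H=H_{\eta_k}$, part (iii) gives $\eta\in\St(\eta_k)$, a contradiction.

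Suppose that $\eta\notin H$. We have
\[|\eta(S_{\eta_k})|\leq\Es(\eta,\eta_k)\leq\Es(\eta,\theta_k)\leq\Es(\eta,\theta).\]
The dimension vectors of the $S_{\eta_k}$ are normal to $H$, so they are bounded. Hence only finitely many cones occur among the $\St(\eta_k)=\Theta(S_{\eta_k})$. One of them occurs for infinitely many $k$. It contains the corresponding $\theta_k$, and therefore $\xi$. So these $\eta_k$ are compatible with $\eta$, again a contradiction.
\end{proof}

\subsection{A criterion}
\begin{theorem}\label{crit}
Let $A$ be $E$-tame with $n\geq3$. Suppose that the vectors in $\Z^n$ without a rigid summand lie in finitely many hyperplanes. Then $\Gamma(A)$ satisfies (i) or (ii) of Theorem \ref{tame}. In case (ii), all non-zero lattice points of $H$ are $H$-flat.
\end{theorem}
\begin{proof}
Choose a finite non-empty arrangement $\cH$ of rational hyperplanes containing these vectors. Its open cells are called chambers, and its relatively open cells of codimension one are called facets.

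Step 1: The colour is constant on each chamber. Otherwise choose lattice points $\theta,\xi$ of different colours in the chamber, with $\Es(\theta,\xi)$ minimal. By symmetry we may assume that $\theta$ and $\theta+\xi$ have different colours. Lemma \ref{descent}, applied to a rigid summand of $\theta$, contradicts minimality.

Step 2: If $\cC$ is an $H$-flat component, then every non-zero lattice point of $H$ has colour $\cC$. Suppose not. Since $\dim H\geq2$, there are linearly independent $\theta,\xi\in H\cap\Z^n$ such that $\theta$ has colour $\cC$ and $\xi$ does not. Choose them with $\Es(\theta,\xi)$ minimal. By Lemma \ref{descent}, $\theta+\xi$ has colour $\cC$. As $\Es(\theta+\xi,\xi)\leq\Es(\theta,\xi)$, the pair $(\theta+\xi,\xi)$ is again minimal. So all $\theta+k\xi$ have colour $\cC$. By Lemma \ref{closure} so does $\xi$, a contradiction.

Any two rational hyperplanes share a non-zero lattice point. It follows that there is at most one flat component.

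Step 3: A component $\cC$ which is not the colour of a chamber is flat. Indeed, the stars of its vertices meet no chamber, so $H_\eta\in\cH$ for all $\eta\in\cC$. Suppose that $\eta,\eta'\in\cC$ are compatible and $H_\eta\neq H_{\eta'}$. Choose a rational $\xi\in H_\eta\setminus H_{\eta'}$ so close to $\eta+\eta'$ that
\begin{compactitem}
\item $\xi\in\St(\eta)$,
\item one of $E(\eta',\xi)$ and $E(\xi,\eta')$ vanishes,
\item every hyperplane of $\cH$ through $\xi$ contains $\eta+\eta'$.
\end{compactitem}
Let $\zeta$ be a summand of $\xi$. Then $H_\zeta\in\cH$ contains $\xi$ and $\eta$, hence also $\eta'$. By Corollary \ref{local}(iii), $\zeta$ is compatible with $\eta'$. So $\xi\in\St(\eta')\subseteq H_{\eta'}$, a contradiction.

Step 4: Call a facet \textit{separating} if its two chambers have different colours. We claim that if $H\in\cH$ contains a separating facet $D$, then there is an $H$-flat component.

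No star of a vertex meets both chambers at $D$. By Corollary \ref{local}(i), all lattice points of $D$ are therefore $H$-flat, and no lattice point of the closure $\overline{D}$ has a rigid summand. Let $\eta$ be a summand of a lattice point $\xi\in\overline{D}$. For any lattice point $\theta\in D$ we have $\theta+k\xi\in D$, so Lemma \ref{closure} gives $\theta\in H_\eta$. Hence $H_\eta=H$. Thus all non-zero lattice points of $\overline{D}$ are $H$-flat.

Let $L\subseteq\overline{D}$ be a cell of codimension two in $\R^n$. It contains a non-zero lattice point, because $n\geq3$. By the last paragraph, every separating facet adjacent to $L$ lies in $H$. On a circuit around $L$ the colour cannot change exactly once. So the second facet in $H$ adjacent to $L$ is separating as well. Any two facets in $H$ are linked by such steps, so all of them are separating. Hence all vertices in $H$ are $H$-flat. Their neighbours lie in $H$, and the claim follows.

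Step 5: If there is no flat component, all chambers have the same colour by Step 4, and $\Gamma(A)$ is connected by Step 3.

Now suppose that there is an $H$-flat component. By Step 2 it consists of all vertices in $H$, and these are non-rigid. By Steps 2 and 4 every separating facet lies in $H$. So the chambers have at most two colours, and by Step 3 there are at most three components. There are vertices on both sides of $H$, for instance $\e_1$ and $-\e_1$. Vertices on different sides cannot be compatible, since the segment between them would meet $H$ in a rational point of their colour. This gives (ii).
\end{proof}

\subsection{Tame algebras}
For independent general $f,f'\in\Hom(\theta)$, formula \eqref{AR} gives
\[q(\theta):=\sum_i\theta_i\,d_i(\theta)=\hom(C_f,C_{f'})\geq0.\]

\begin{lemma}\label{quad}
Let $A$ be $\mathbf{g}$-tame. If $q$ vanishes on all vectors without a rigid summand, then these vectors lie in finitely many hyperplanes.
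\end{lemma}
\begin{proof}
By \eqref{trop} we can divide the orthants into finitely many $n$-dimensional polyhedral cones on which $d$ is linear. All lattice points of the negative orthant are rigid. Consider a cone in another orthant. Its interior contains a rigid vector $\rho$, and $q(\rho)>0$ since this is the dimension of the endomorphism ring of a non-zero module. So on this cone $q$ is a non-zero quadratic form with non-negative values. Its zeros lie on the boundary of the cone or in the radical of the form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
By \cite{PY}, which builds on \cite{CB}, a tame algebra is $\mathbf{g}$-tame and $E$-tame, and $C_f\cong K_f$ for the general presentation $f$ of a non-rigid vertex. If $\theta$ has no rigid summand, then $q(\theta)=\hom(C_f,K_{f'})=E(\theta,\theta)=0$. So Lemma \ref{quad} and Theorem \ref{crit} apply. Case (i) occurs for $A=\C^n$, and case (ii) in the next example.
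\end{proof}

\begin{ex}
This example is modelled on the description of the preprojective algebras of type $\widetilde{A}$ in \cite{AI}. Take the quiver with vertices $\Z/n$ and arrows $x_i\colon i\to i+1$ and $y_i\colon i+1\to i$. Factor out all $x_iy_i$, all $y_ix_i$, and all paths of length $n$. The result is a string algebra, so it is tame.

For $\emptyset\neq J\subsetneq\Z/n$ and $\lambda\in\C^*$, let $M_{J,\lambda}$ be the band module of dimension vector $\one$ which uses $x_i$ for $i\in J$ and $y_i$ for $i\notin J$. It is a brick fixed by $\tau$ \cite{BR}, and its $\mathbf{g}$-vector is $\eta_J=\sum_{i\in J}(\e_i-\e_{i+1})$. As its $E$-invariant is $1$, this one-parameter family is the general one for $\eta_J$. So $\eta_J$ is a vertex, and by \eqref{trop} its star lies in $H=\{\theta\mid\sum_i\theta_i=0\}$.

For $J\subseteq J'$, both $M_{J,\lambda}$ and $M_{J',\mu}$ are $(\eta_J+\eta_{J'})$-stable. Hence there are no non-zero maps between them unless they are isomorphic, and $\eta_J,\eta_{J'}$ are compatible. Every lattice point of $H$ is a sum of vectors $\eta_J$ along a chain of subsets. So the $\eta_J$ are all the vertices in $H$, and the graph is disconnected.
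\end{ex}

\section{Mutation-finite quivers}
From now on $Q$, $W$ and $\Lambda$ are as in Theorem \ref{main}.

\subsection{Mutation}
Let $a_{ij}$ be the number of arrows $i\to j$. Define a piecewise linear bijection $\phi_k$ of $\R^n$ by $\phi_k(\theta)_k=-\theta_k$ and
\[\phi_k(\theta)_j=\theta_j+a_{kj}\max(\theta_k,0)+a_{jk}\min(\theta_k,0)\qquad(j\neq k).\]
We need two properties of the mutation $\mu_k$ of decorated representations \cite{DWZ1}. It preserves $\Es$ \cite[Theorem 7.1]{DWZ2}. Moreover, $g(\mu_kM)=\phi_k(g(M))$ whenever $P_k$ does not occur in both terms of the presentation of $M$ \cite[Lemma 5.2]{DWZ2}. The mutation invariance of strongly reduced components is due to \cite{Pl,GLS3}. We use it in the following form.

\begin{lemma}\label{mut}
The map $\phi_k$ is a bijection $G(\Lambda)\to G(\mathcal{P}(\mu_k(Q,W)))$ which preserves $\Es$, rigidity and direct sums. In particular it induces an isomorphism of graphs.
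\end{lemma}
\begin{proof}
Let $M,N$ be general for $\theta,\xi\in G(\Lambda)$. Then $\phi_k\theta=g(\mu_kM)$, and
\[\Es(\phi_k\theta,\phi_k\xi)\leq\Es(\mu_kM,\mu_kN)=\Es(\theta,\xi).\]
Mutating back gives bijectivity and equality. Taking $N=M$ shows that rigidity is preserved. By (c), $\phi_k$ is additive on compatible vectors.
\end{proof}

Let $F^-$ (resp.\ $F^+$) be the union of the cones obtained by pulling back the negative (resp.\ positive) orthant along all sequences of mutations. Up to conventions $F^-$ is the $\mathbf{g}$-vector fan of the cluster algebra, and $F^+(Q)=-F^-(Q^{\mathrm{op}})$. Each cone of $F^-$ is spanned by $n$ compatible rigid vertices. All these vertices span a connected subgraph, since a mutation exchanges only one of them. If $\dim\Lambda<\infty$, the same holds for $F^+$.

For a lattice point $\theta\in F^-$, the vector $d(\theta)$ is the degree of an $F$-polynomial \cite{DWZ2}, so it does not depend on $W$. Mutating the second argument into the negative orthant, we see that $\Es$ is independent of $W$ on $F^-\times F^-$.

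If $Q$ is of half-space type, put $\delta=\one$, except that for the quiver $X_7$ itself the central vertex gets the entry $2$. Let $\delta'$ be the corresponding vector for $\mu_kQ$. Then $\delta_k+\delta'_k=\sum_ja_{kj}\delta_j=\sum_ja_{jk}\delta_j$, and hence $\phi_k(\theta)\cdot\delta'=\theta\cdot\delta$. So the generators $\rho$ of the cones of $F^\pm$ satisfy
\begin{equation}\label{level}
\pm\rho\cdot\delta\in\{1,2\}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{Y1}, \cite{PY}, \cite[Theorem 1.1, Proposition 7.4]{Y2}}]\label{dense}
Let $Q$ be connected and mutation-finite with $n\geq3$. If $Q$ is of half-space type, then the closure of $F^-$ is $\{\theta\mid\theta\cdot\delta\leq0\}$. Otherwise $F^-$ is dense in $\R^n$.
\end{theorem}

If $F^-$ is dense, then $G(\Lambda)$ contains a vector with positive coordinates, and so $\dim\Lambda<\infty$.

\subsection{The finite-dimensional Jacobian algebras}
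Let $Q$ be mutation-finite and $\dim\Lambda<\infty$. Then $F^-\cup F^+$ is dense, so $\Lambda$ is $E$-tame by Theorem \ref{dich}.

\begin{lemma}\label{small}
Suppose that $\beta\in\Z^n$ has no rigid summand and is the limit of a sequence $\theta^{m}=\sum_{i=1}^nx_i^{m}\rho_i^{m}$, where $x_i^m\geq0$ and $\rho_1^m,\ldots,\rho_n^m$ are compatible rigid vertices. Then $x_i^m\to0$ for all $i$.
\end{lemma}
\begin{proof}
Otherwise, along a subsequence, $x_i^m\geq\varepsilon$ for some rational $\varepsilon>0$. By (c) the $\rho_i^m$ are then bounded, so we may assume that they all equal $\rho$. Now $\theta^m-\varepsilon\rho\in\St(\rho)$ gives $\beta-\varepsilon\rho\in\St(\rho)$. So $\rho$ is a summand of $\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) for $\dim\Lambda<\infty$]
Let $\beta\in\Z^n$ have no rigid summand.

Case 1: $F^-$ is dense. The interior of the positive orthant meets the interior of a cone of $F^-$. By uniqueness of summands the two cones coincide. So $\dim\Lambda=|d(\one)|$ depends only on $Q$. This applies to each quiver in the finite mutation class. Hence the Jacobian algebras of all iterated mutations of $(Q,W)$ have dimension at most some $b$.

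Let $M=\bigoplus M_i$ be the sum of the general cokernels for the generators $\rho_i$ of a cone of $F^-$. It is the image of a reachable cluster-tilting object of the cluster category. So $\End_\Lambda(M)$ is, up to taking opposites, a factor of one of the Jacobian algebras above \cite{Am,KY}. Therefore
\[q\Big(\sum_ix_i\rho_i\Big)=\sum_{i,j}x_ix_j\hom(M_i,M_j)\leq b\max_ix_i^2.\]
Lemma \ref{small} and the continuity of $q$ give $q(\beta)=0$. (Slow growth of endomorphism rings is used in a similar way in the notion of $\tau$-convergence, see \cite{MP}.) By Lemma \ref{quad}, Theorem \ref{crit} applies. In its case (ii) the vertices $\e_1$ and $-\e_1$ would lie in different components. But both are generators of cones of $F^-$. So the graph is connected.

Case 2: $Q$ is of half-space type. Lemma \ref{small} and \eqref{level} give $\beta\cdot\delta=0$, so Theorem \ref{crit} applies. In its case (ii) we would have $H=\delta^\perp$, and no non-rigid vertex would have a rigid neighbour.

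By Lemma \ref{mut} we may assume that $Q$ has a double arrow $1\rightrightarrows2$. Indeed, $X_7$ has one, and for a surface we can triangulate an annulus around a non-separating curve. Let $N$ be an indecomposable Kronecker module of dimension vector $\e_1+\e_2$. The vector $g(N)$ is not rigid, since its restriction $(1,-1)$ is not rigid over the Kronecker factor algebra. So it has a non-rigid summand. As $d_3(g(N))=0$, this summand is a neighbour of $-\e_3$. Hence the graph is connected.
\end{proof}

We record some consequences in Case 2. By (d) and density, every set of compatible rigid vertices consists of generators of one cone of $F^-$ or $F^+$. So the rigid part of the graph has two components, distinguished by the sign of $\rho\cdot\delta$, as in \cite{Y2}. By density, the star of a rigid vertex $\rho$ lies in the closed half-space containing $\rho$. With Corollary \ref{local}(i) we get
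\begin{equation}\label{side}
\begin{gathered}
\theta\cdot\delta=0\text{ if $\theta$ has no rigid summand,}\\
(\theta\cdot\delta)(\rho\cdot\delta)>0\text{ for every rigid summand $\rho$ of $\theta$.}
\end{gathered}
\end{equation}

\subsection{The infinite dimensional Jacobian algebras}
Now let $Q$ be mutation-finite and $\dim\Lambda=\infty$, so that $Q$ is of half-space type. Let $\Lambda'$ be a finite-dimensional Jacobian algebra of a non-degenerate potential on $Q$. Such an algebra exists by \cite{La1,GLM} for surfaces and by \cite{La2} for $X_7$. Put $T=\{\theta\mid\theta\cdot\delta\leq0\}$.

\begin{proof}[Proof of Theorem \ref{half}]
The cones of $F^-$ are spanned by compatible rigid vectors over $\Lambda_p$ for large $p$, and hence for all $p$. Apply this to $\Lambda^{\mathrm{op}}$ and use the duality $\Hom(-,\Lambda_p)$ to get the same for $F^+$. So each $\Lambda_p$ is $\mathbf{g}$-tame, and it is $E$-tame by Theorem \ref{dich}.

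The functions $\Es_{\Lambda_p}$ increase with $p$. At lattice points of $F^-\times F^-$ they converge to $\Es_{\Lambda'}$, since $\Es$ does not depend on the potential there. By homogeneity, continuity and Theorem \ref{dense},
\[\Es_{\Lambda_p}\leq\Es_{\Lambda'}\quad\text{on }T\times T.\]
Taking $-\e_i$ as one argument gives $T\cap\Z^n\subseteq G(\Lambda)$. A larger monoid would contain a positive multiple of $\one$, so $G(\Lambda)=T\cap\Z^n$.

In each variable, $\sup_p\Es_{\Lambda_p}$ is finite, convex and lower semicontinuous on $T$. Such a function is continuous on the interior of $T$ and along segments, so it is determined by its values on a dense subset. Treating one variable after the other, we get $\Es_\Lambda=\Es_{\Lambda'}$ on $G(\Lambda)\times G(\Lambda)$.

By \eqref{side}, the summands over $\Lambda'$ of a vector in $T$ lie in $T$. So decompositions over $\Lambda$ and $\Lambda'$ agree, and $\Gamma(\Lambda)$ is the full subgraph of $\Gamma(\Lambda')$ on the vertices in $T$. By (d) and density for $\Lambda_p$, its rigid vertices are the generators of the cones of $F^-$.
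\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) for $\dim\Lambda=\infty$]
We have to join each non-rigid vertex to a rigid one inside $T$. Follow a path in the connected graph $\Gamma(\Lambda')$ up to its first rigid vertex $\rho$. All earlier vertices lie in $\delta^\perp\subset T$. If $\rho\in T$, we are done. Otherwise let $\eta$ be the vertex before $\rho$. By Corollary \ref{local}(i), $m\eta-\rho\in\St(\eta)$ for large $m$. Since $(m\eta-\rho)\cdot\delta<0$, this vector has a rigid summand in $T$ by \eqref{side}. That summand is a neighbour of $\eta$.
\end{proof}

\section{Mutation-infinite quivers}
A \textit{fork} with \textit{point of return} $r$ is a non-acyclic quiver with the following properties. Any two vertices are joined by at least two arrows, deleting $r$ leaves an acyclic quiver, and $a_{ji}>\max(a_{ir},a_{rj})$ for every path $i\to r\to j$. Warkentin proved that every connected mutation-infinite quiver is mutation equivalent to a fork, and that mutating a fork at $k\neq r$ gives a fork with point of return $k$ \cite[Theorem 3.2, Lemma 2.5]{Wa}.

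By Lemma \ref{mut} we may thus assume that $Q$ is a fork. Let $Q_I$ be the full subquiver on $I=Q_0\setminus\{r\}$. Its path algebra $B$ is a connected wild hereditary factor algebra of $\Lambda$. In this section $\tau=\tau_B$, and $S_i$ is the simple module at $i$. The idea is to lift isolated vertices of $\Gamma(B)$ so that they become incompatible with both $\e_r$ and $-\e_r$.

\begin{lemma}\label{preinj}
We have $\Ext^1_\Lambda(N,S_r)=0$ for every preinjective $B$-module $N$.
\end{lemma}
\begin{proof}
Let $k$ be the source of $Q_I$. Since $Q$ is not acyclic, there is an arrow $r\to j$. An arrow $k\to r$ would force an arrow $j\to k$, so we have $r\to k$. The mutation $\mu_k$ acts on $Q_I$ as a reflection. It produces a fork with point of return $k$ in which $i\to k\to r$ for all $i\in I\setminus\{k\}$. So there are arrows from $r$ to all these $i$, and in particular to the new source of $Q_I$, which is not the point of return. We can therefore iterate. In the whole sequence of mutations at sources $k$ of $Q_I$, there is never an arrow $k\to r$.

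Let $N$ be indecomposable. These mutations act on $N$ as reflection functors, until it becomes a negative simple representation at a vertex of $I$. At each step $k$ is a source of $Q_I$, so $\Ext^1(N,S_k)=0$. Hence $g(N)_k\geq0$ and $g(\mu_kN)=\phi_k(g(N))$. As $a_{kr}=0$, the $r$th coordinate never changes. It is zero at the end, so $\dim\Ext^1_\Lambda(N,S_r)=-g(N)_r=0$.
\end{proof}

For a $B$-module $M$, the second derivatives of $W$ at $r$ give the map
\[\gamma_M\colon\bigoplus_{r\to j}M_j\to\bigoplus_{i\to r}M_i\]
of \cite{DWZ1}, where the sums run over arrows. It equals $\Hom_B(\gamma,M)$ for a radical map $\gamma$ between non-zero projective $B$-modules. Put $X=C_\gamma\neq0$. An extension of $S_r$ by $M$ is given by a vector in the domain of $\gamma_M$, and the Jacobian relations say that it lies in the kernel. Together with the dual statement, this gives
\begin{equation}\label{gamma}
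\Ext^1_\Lambda(S_r,M)\cong\Hom_B(X,M),\qquad\dim\Ext^1_\Lambda(M,S_r)=\hom(M,K_\gamma).
\end{equation}
The identity of $X$ yields an exact sequence $0\to X\to Y\to S_r\to0$ in which $Y$ is a factor module of $P_r$. By Lemma \ref{preinj}, $K_\gamma$ has no preinjective summand. Since $\tau X$ is a summand of $K_\gamma$, neither has $X$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\langle-,-\rangle$ be the Euler form of $B$, let $(-,-)$ be its symmetrization, and let $\Phi$ be the Coxeter transformation. As $B$ is connected and wild, the open cone
\[U=\{\alpha\in\R^I\mid\alpha_i>0\text{ and }(\alpha,\e_i)<0\text{ for all }i\in I\}\]
is non-empty. For a lattice point $\alpha\in U$, the general module of dimension vector $\alpha$ is a regular brick \cite{Kac}.

Let $M'$ be any module of dimension vector $\alpha\in U$. It is sincere, and for every module $L\neq0$
\[\dim\Ext^1_B(M',L)+\dim\Ext^1_B(L,M')\geq-(\alpha,\underline{\dim}\,L)>0.\]
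So in the cluster category of $B$, where $\Es=\dim\Ext^1$, it has extensions with every non-zero object. This property is invariant under $\tau$. For $m\geq0$, the general module of dimension vector $\Phi^m\alpha$ is a regular brick, hence of the form $\tau^mM'$. Thus its $\mathbf{g}$-vector $\langle\Phi^m\alpha,-\rangle$ is indecomposable over $B$ and is compatible with no non-zero vector.

Fix a regular module $M_0$ with dimension vector in $U$. For a non-zero regular module $L$ and large $m$, we have $\Hom(\tau^mM_0,L)=0$ by Kerner's lemma and $\Hom(L,\tau^mM_0)\neq0$ by Baer's lemma, see \cite{Ba,Ke}. Both statements also hold for non-zero preprojective $L$, the second because $\tau^mM_0$ is sincere for large $m$. So we can choose $M=\tau^mM_0$ with
\[\Hom(M,K_\gamma\oplus X)=0\qquad\text{and}\qquad\Hom(X,\tau M)\neq0.\]
Then $g(M)_r=0$ by \eqref{gamma}, and $g(M)(Y)=\langle\underline{\dim}\,M,\underline{\dim}\,X\rangle<0$. For large integers $t$, the vector
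\[\theta=t\,g(M)+g(S_r)\in G(\Lambda)\]
has the following properties over $\Lambda_p$, for all large $p$.
\begin{compactenum}[(1)]
\item It is incompatible with $-\e_r$, because $\theta_r=1$.
\item It is incompatible with $\e_r$. Indeed, for $f\in\Hom(\theta)$ formula \eqref{AR} gives $\hom(P_r,K_f)\geq\hom(Y,K_f)\geq-\theta(Y)>0$.
\item Its restriction $\theta|_I$ is indecomposable over $B$ and is compatible with no non-zero vector. Indeed, $\theta|_I=\langle\Phi^m\alpha,-\rangle$, where $\alpha-t\,\underline{\dim}\,M_0$ does not depend on $t$, so $\alpha\in U$.
\end{compactenum}

Compatibility is preserved under restriction to $B$. If $\xi$ is compatible with $\theta$, then $\xi|_I=0$ by (3). So $\xi$ is a multiple of $\e_r$, and $\xi=0$ by (1) and (2). If $\theta=\xi\oplus\xi'$ with both vectors non-zero, then by (3) one of them is a multiple of $\e_r$. So one of the rigid vectors $\pm\e_r$ is a summand of $\theta$ and hence compatible with $\theta$, which is impossible. Thus $\theta$ is an isolated vertex of $\Gamma(\Lambda)$ for every large $t$.
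\end{proof}

\begin{thebibliography}{DWZ2}
\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten, \textit{$\tau$-tilting theory}, Compos. Math. 150 (2014).
\bibitem[Am]{Am} C. Amiot, \textit{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).
\bibitem[AI]{AI} S. Asai, O. Iyama, \textit{Semistable torsion classes and canonical decompositions in Grothendieck groups}, arXiv:2112.14908.
\bibitem[Ba]{Ba} D. Baer, \textit{Wild hereditary Artin algebras and linear methods}, Manuscripta Math. 55 (1986).
\bibitem[BR]{BR} M. C. R. Butler, C. M. Ringel, \textit{Auslander-Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987).
\bibitem[CLS]{CLS} G. Cerulli Irelli, D. Labardini-Fragoso, J. Schr\"oer, \textit{Caldero-Chapoton algebras}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem[CB]{CB} W. Crawley-Boevey, \textit{On tame algebras and bocses}, Proc. London Math. Soc. 56 (1988).
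\bibitem[DF]{DF} H. Derksen, J. Fei, \textit{General presentations of algebras}, Adv. Math. 278 (2015).
\bibitem[DWZ1]{DWZ1} H. Derksen, J. Weyman, A. Zelevinsky, \textit{Quivers with potentials and their representations I}, Selecta Math. 14 (2008).
\bibitem[DWZ2]{DWZ2} H. Derksen, J. Weyman, A. Zelevinsky, \textit{Quivers with potentials and their representations II}, J. Amer. Math. Soc. 23 (2010).
\bibitem[Dr]{Dr} Yu. Drozd, \textit{Tame and wild matrix problems}, in: Lecture Notes in Math. 832, Springer, 1980.
\bibitem[Fei]{Fei} J. Fei, \textit{Tropical $F$-polynomials \& general presentations}, J. London Math. Soc. 107 (2023).
\bibitem[GLS1]{GLS1} C. Gei\ss, D. Labardini-Fragoso, J. Schr\"oer, \textit{The representation type of Jacobian algebras}, Adv. Math. 290 (2016).
\bibitem[GLS2]{GLS2} C. Gei\ss, D. Labardini-Fragoso, J. Schr\"oer, \textit{Schemes of modules over gentle algebras and laminations of surfaces}, arXiv:2005.01073.
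\bibitem[GLS3]{GLS3} C. Gei\ss, D. Labardini-Fragoso, J. Schr\"oer, \textit{Generic Caldero-Chapoton functions with coefficients and applications to surface cluster algebras}, arXiv:2007.05483.
\bibitem[GLW]{GLW} C. Gei\ss, D. Labardini-Fragoso, J. Wilson, \textit{Laminations of punctured surfaces as $\tau$-regular irreducible components}, arXiv:2308.00792.
\bibitem[GLM]{GLM} J. Geuenich, D. Labardini-Fragoso, J. L. Miranda-Olvera, \textit{Quivers with potentials associated to triangulations of closed surfaces with at most two punctures}, arXiv:2008.10168.
\bibitem[HY]{HY} M. Haerizadeh, T. Yurikusa, \textit{Finite-dimensional Jacobian algebras: Finiteness and tameness}, arXiv:2507.04570.
\bibitem[Ha]{Ha} A. Hatcher, \textit{On triangulations of surfaces}, Topology Appl. 40 (1991).
\bibitem[Kac]{Kac} V. Kac, \textit{Infinite root systems, representations of graphs and invariant theory}, I: Invent. Math. 56 (1980); II: J. Algebra 78 (1982).
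\bibitem[KY]{KY} B. Keller, D. Yang, \textit{Derived equivalences from mutations of quivers with potential}, Adv. Math. 226 (2011).
\bibitem[Ke]{Ke} O. Kerner, \textit{Representations of wild quivers}, in: CMS Conf. Proc. 19, Amer. Math. Soc., 1996.
\bibitem[La1]{La1} S. Ladkani, \textit{On Jacobian algebras from closed surfaces}, arXiv:1207.3778.
\bibitem[La2]{La2} S. Ladkani, \textit{Non-degenerate potentials on the quiver $X_7$}, arXiv:2306.03818.
\bibitem[MP]{MP} K. Mousavand, C. Paquette, \textit{A proof of the second brick-Brauer-Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.
\bibitem[Pl]{Pl} P.-G. Plamondon, \textit{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013).
\bibitem[PY]{PY} P.-G. Plamondon, T. Yurikusa, \textit{Tame algebras have dense $\mathbf{g}$-vector fans}, with an appendix by B. Keller, arXiv:2007.04215.
\bibitem[Ri]{Ri} C. Ricke, \textit{On Jacobian algebras associated with the once-punctured torus}, arXiv:1406.4034.
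\bibitem[Se]{Se} V. Sergeichuk, \textit{Canonical matrices for linear matrix problems}, Linear Algebra Appl. 317 (2000).
\bibitem[Wa]{Wa} M. Warkentin, \textit{Exchange graphs via quiver mutation}, Dissertation, TU Chemnitz, 2014.
\bibitem[Y1]{Y1} T. Yurikusa, \textit{Density of $g$-vector cones from triangulated surfaces}, Int. Math. Res. Not. (2020).
\bibitem[Y2]{Y2} T. Yurikusa, \textit{Cluster algebras and Jacobian algebras with dense $g$-fans}, arXiv:2612.24232.
\end{thebibliography}

\end{document}
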